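\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\wh}{\widehat}
\newcommand{\dwb}{d_{\mathrm{W}_\beta}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dko}{d_{\mathrm{Kol}}}

\begin{document}
\title{Two-sided bounds and exact rates for stable approximation}
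\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate of convergence in the generalized central limit theorem, both in the Wasserstein-type distance used by Chen, Nourdin, Xu, Yang and Zhang for non-integrable summands and in total variation. The result covers the whole domain of attraction of every non-degenerate $\alpha$-stable law on $\R^d$, $0<\alpha<2$. The error is bounded from above and from below by the same two quantities, taken at different values of a parameter: a leading term which is linear in the law of one summand, and an arithmetic term. We deduce a necessary and sufficient condition for every polynomial rate, an explicit bound which requires no smoothness of the tails, and exact constants in several examples. The proof linearizes the characteristic function in a Wiener algebra, up to the first frequency at which linearization fails.
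\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Normalized sums of independent heavy-tailed random vectors converge to stable laws, at a speed which is sensitive to fine features of the tails. We work in the following setting.

\begin{definition}
Let $Z$ be an $\al$-stable random vector in $\R^d$, $0<\al<2$, whose law is not carried by an affine hyperplane. Let $X,X_1,X_2,\dots$ be independent with common law $\mu$. We say that $X$ is \emph{attracted} to $Z$, with norming constants $a_n>0$ and $b_n\in\R^d$, if
\[
S_n:=\frac1{a_n}\sum_{i=1}^n(X_i-b_n)
\]
converges in distribution to $Z$. We call $\mu$ \emph{spread out} if one of its convolution powers has a non-zero absolutely continuous part.
\end{definition}

For $0<\be\le1$, let $\mathcal H_\be$ be the class of bounded functions $h$ with $|h(x)-h(y)|\le|x-y|\wedge|x-y|^\be$, and set
\[
\dwb(F,G)=\sup_{h\in\mathcal H_\be}|\E h(F)-\E h(G)|,\qquad \dtv(F,G)=\sup_{|h|\le1}|\E h(F)-\E h(G)|.
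\]
The first distance may be infinite. When $F$ and $G$ have moments of order $\be$, the boundedness of $h$ can be dropped by truncation. For $\be=1$ it is the usual Wasserstein distance.

Following the work of Xu \cite{Xu} and Chen, Nourdin and Xu \cite{CNX} on $\al>1$, Chen, Nourdin, Xu, Yang and Zhang \cite{CNXYZ} developed Stein's method for $d=1$ and $\be<\al\le1$, and obtained an upper bound for $\dwb(S_n,Z)$ \cite[Th.~1.6]{CNXYZ}. That bound assumes normal attraction and a remainder in the tails which is eventually $C^2$. It leaves out totally skewed limits and asymmetric $1$-stable limits. For the symmetric Pareto law with $\al=1$ it gives $n^{-1}(\log n)^2$.

Several improvements have appeared since. Multivariate bounds were proved in \cite{CNXY}, for a class of spectral measures and, when $\al\le\frac12$, a smaller class of test functions. Arras \cite{Arras} reached the rate $n^{-1}$ in a smooth Wasserstein distance for certain layered Cauchy laws. Adrat, Coutin, Decreusefond and Huang \cite{ACDH} obtained upper bounds in terms of the slowly varying part of the tail. Li, Xu and Yang \cite{LXY} proved upper bounds in total variation for all $\al\in(0,2)$, for laws which are locally bounded below by Lebesgue measure and have a polynomially small remainder in the tails. They also proved a matching lower bound for symmetric Pareto laws.

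\medskip
The goal of this paper is to find the order of the error for an \emph{arbitrary} law attracted to $Z$. Our main result, Theorem \ref{thm1}, is a two-sided estimate with no hypothesis beyond attraction. It yields necessary and sufficient conditions for each rate $n^{-r}$ (Theorem \ref{thm2}) and a sharper form of the bound of \cite{CNXYZ} (Theorem \ref{thm3}).

There is an older literature on the Kolmogorov distance $\dko$. It contains two-sided bounds, exact rates and characterizations of rates under various conditions on the remainder in the tails; see \cite{CW,Egorov,HP,Hall81,KK}. Three of our ingredients have clear antecedents. Our leading term is the stable counterpart of the one used by Hall \cite{Hall82} for normal approximation. Condition (S) below expresses the finiteness of a smoothing metric of Rachev and Yukich \cite{RY}, who derived rates in total variation from it under a smallness assumption. Condition (C) is a weak Cram\'er condition, whose role in normal approximation was studied by Angst and Poly \cite{AP} and Bobkov \cite{Bobkov}. To our knowledge, the two-sided estimate and the resulting characterization of rates are new.

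We do not use Stein's equation. The characteristic function of $S_n$ is compared with its linearization in the Wiener algebra of a compact set of frequencies, and this set is enlarged until the comparison is about to fail. At that point, both the error and the leading term are forced to be large enough to absorb the remaining frequencies, apart from those which reflect the arithmetic structure of $\mu$. The method is tied to independent identically distributed summands, and we do not improve the abstract Stein bound \cite[Th.~1.3]{CNXYZ}.

\medskip
Throughout, $(Z_t)_{t\ge0}$ is the L\'evy process with $Z_1=Z$, independent of $X$, and $\E e^{i\langle\la,Z_t\rangle}=e^{-t\psi(\la)}$. We write $\wh\mu$ for the characteristic function of $\mu$. Positive constants $c,C$ may depend on the laws of $X$ and $Z$, on the norming constants and on fixed parameters such as $\be$ and $\eta$. They never depend on $n$ or on a test function.

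\subsection{Statement of results}
Let $d_*$ stand for $\dwb$ or $\dtv$, and put $\xi_n=(X-b_n)/a_n$. For $t>0$ define
\[
\ell_n(t)=n\,d_*\big(Z_t+\xi_n,\;Z_{t+1/n}\big),\qquad
\omega_n(t)=\frac1{a_n}\sup_{|\la|\ge1}\frac{|\wh\mu(\la)|^{tn}}{|\la|}.
\]
Thus $\ell_n(t)$ is $n$ times the effect of replacing a single increment of the stable process by a single summand. Both quantities are non-increasing in $t$.

\begin{theorem}\label{thm1}
Let $X$ be attracted to $Z$, let $\eta\in(0,1)$, and set $t_0=\al/(32(d+\al))$. The following holds for all sufficiently large $n$.

\noindent i) For $d_*=\dwb$ with $0<\be\le1$,
\begin{align*}
\dwb(S_n,Z)&\le(1+\eta)\,\ell_n(1-\eta)+C\omega_n(t_0)+Ce^{-cn},\\
\dwb(S_n,Z)&\ge\max\Big\{(1-\eta)\,\ell_n(1+\eta),\ \tfrac12\omega_n(1)-e^{-ca_n^\al}\Big\}.
\end{align*}
ii) For $d_*=\dtv$, if $\mu$ is spread out,
\[
(1-\eta)\,\ell_n(1+\eta)\le\dtv(S_n,Z)\le(1+\eta)\,\ell_n(1-\eta)+Ce^{-cn}.
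\]
If $\mu$ is not spread out, then $\dtv(S_n,Z)=2$ for every $n$.
\end{theorem}

\begin{remark}\label{r:exact}
One always has $\omega_n(t)\le1/a_n$. This is the exact order for lattice laws, while $\omega_n(t)$ is exponentially small under Cram\'er's condition. Suppose that the remainder terms are $o(r_n)$ and that $\ell_n(t)/r_n\to\ell(t)$ for $t$ near $1$, with $\ell$ continuous. Letting $\eta\to0$ then gives $d_*(S_n,Z)/r_n\to\ell(1)$.
\end{remark}

One would like to have $\ell_n(1)$ on both sides. This is impossible in general, even up to a constant factor.

\begin{proposition}\label{p:eta}
Let $d=1$, $0<\be<\al<1$ and $\psi(\la)=|\la|^\al$. There is a symmetric $X$ with a density, attracted to $Z$ with $a_n=n^{1/\al}$ and $b_n=0$, such that
\[
\limsup_{n\to\infty}\frac{\dwb(S_n,Z)}{\ell_n(1)+n^{-1}}=\infty .
\]
\end{proposition}

We do not settle the corresponding question for $\al\ge1$, and the value of $t_0$ is not optimized. Neither point affects polynomial rates, which the next theorem characterizes completely.

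\begin{theorem}\label{thm2}
Let $X$ be any random vector in $\R^d$. Take $a_n=n^{1/\al}$, and take $b_n$ such that $(Z-b_n)/a_n$ has the law of $Z_{1/n}$; thus $b_n=0$ if $Z$ is strictly stable. Let $r>0$, $s=\al(1+r)$ and $\be\in(0,1]$ with $\be<s$. Let $U$ be independent of $X$ and $Z$, with a density whose distributional derivatives up to some order $k>s$ are finite measures; for instance, $U$ may be Gaussian. Consider the conditions
\begin{itemize}
\item[(S)] $\dtv(X+LU,Z+LU)=O(L^{-s})$ as $L\to\infty$;
\item[(C)] either $r\le1/\al$, or $\liminf_{|\la|\to\infty}|\la|^{\al/(\al r-1)}\,(1-|\wh\mu(\la)|)>0$.
\end{itemize}
i) $\dwb(S_n,Z)=O(n^{-r})$ if and only if (S) and (C) hold.

\noindent ii) $\dtv(S_n,Z)=O(n^{-r})$ if and only if (S) holds and $\mu$ is spread out.

\noindent iii) If the left side of (S) is of exact order $L^{-s}$, then $d_*(S_n,Z)\ge cn^{-r}$ for all large $n$.
\end{theorem}

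In particular, the validity of a rate does not depend on $\be\le\al$. If $d=1$ and $s<1$, we may take $U$ uniform on an interval, and (S) becomes
\begin{equation}\label{e:intervals}
\int_\R\big|\PP(x<X\le x+L)-\PP(x<Z\le x+L)\big|\,dx=O(L^{1-s}).
\end{equation}

We now return to the setting of \cite{CNXYZ}. Let $d=1$ and $0<\be<\al\le1$. Suppose that for $x>0$
\begin{equation}\label{e:tails}
\PP(X>x)=\frac{c_++\epsilon(x)}{x^\al},\qquad\PP(X<-x)=\frac{c_-+\epsilon(-x)}{x^\al},
\end{equation}
where $c_\pm\ge0$, $c_++c_->0$, and $\epsilon$ tends to $0$ at $\pm\infty$. Take $a_n=n^{1/\al}$. Take $b_n=0$ if $\al<1$, and $b_n=\E[X\mathbf 1_{\{|X|\le n\}}]$ if $\al=1$. It is classical that $X$ is attracted to the stable law whose process has generator
\begin{equation}\label{e:gen}
\cL f(x)=\int\big(f(x+y)-f(x)-yf'(x)\mathbf 1_{\{\al=1,\,|y|\le1\}}\big)\nu(dy),
\end{equation}
where $\nu((x,\infty))=c_+x^{-\al}$ and $\nu((-\infty,-x))=c_-x^{-\al}$. Put $H_n(y)=\epsilon(a_ny)|y|^{-\al}$ and $\bar\epsilon(x)=\sup_{|z|\ge x}|\epsilon(z)|$.

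\begin{theorem}\label{thm3}
Under \eqref{e:tails}, for all $n\ge1$,
\begin{equation}\label{e:explicit}
\dwb(S_n,Z)\le C\Big[\frac{1+b_n^2}n+\int_{-1}^1|yH_n(y)|\,dy+\mathcal R_n+\min(\mathcal T_n,\mathcal T_n')\Big].
\end{equation}
Here $\mathcal R_n=\big|\int_0^1(H_n(y)-H_n(-y))dy\big|$ if $\al<1$, $\mathcal R_n=0$ if $\al=1$, and
\[
\mathcal T_n=\sum_{j\ge0}2^{-j\al}\,(x_{n,j}\wedge x_{n,j}^\be),\quad x_{n,j}=2^j\bar\epsilon(2^ja_n),\qquad
\mathcal T_n'=\int_{|y|>1}|y|^\be\,|dH_n(y)|.
\]
\end{theorem}

\begin{remark}
After rescaling $X$, the bound of \cite[Th.~1.6]{CNXYZ} dominates $n^{-1}$, $\mathcal R_n$, $\mathcal T_n'$ and $\int_{-1}^1|y|^{1+\al}|dH_n|$, and also $n^{-1}(\log n)^2$ when $\al=1$. It contains a further term involving $\epsilon''$. Since $b_n=O(\log n)$ and
\[
\int_{-1}^1|yH_n|\,dy\le\mathcal T_n'+\int_{-1}^1y^2|dH_n|,
\]
that bound follows from \eqref{e:explicit}, except that our constant depends on the law of $X$ and not only on $c_\pm$ and $\sup|\epsilon|$. Note that $\mathcal T_n$ involves only the size of $\epsilon$, and always tends to $0$.
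\end{remark}

The passage to the Kolmogorov distance costs a square root in \cite[Cor.~1.8]{CNXYZ}. This loss can be avoided.

\begin{corollary}\label{c:kol}
If $d=1$ and $X$ is attracted to $Z$, then $\dko(S_n,Z)\le C(\ell_n(\frac12)+1/a_n)$, with $\ell_n$ computed for $\dwb$. Under \eqref{e:tails}, the bound \eqref{e:explicit} holds for $\dko$, and also for $\dtv$ if $\mu$ is spread out.
\end{corollary}

\subsection{Examples and application}
Our first example is the Pareto law. In the symmetric case, the order $n^{-1}$ in total variation was conjectured in \cite{DN} and proved in \cite{LXY}. We find the limit of $n\,d_*(S_n,Z)$ for both distances. For $\al=1$, the factor $(\log n)^2$ turns out to be present exactly when the law is asymmetric.

The second example has oscillating tails with $\epsilon(x)=O(|x|^{-\rho})$. Its exact order is $n^{-\rho/(1-\rho)}$, which is slower than the order $n^{-\rho/\al}$ suggested by the size of $\epsilon$. So the term $\mathcal T_n$ is sharp, and the exponent $\rho/(1-\rho)$ in the upper bound of \cite{LXY} is attained.

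The third example lies outside the domain of normal attraction. We replace the bound $O(1/\log n)$ of \cite{CNXYZ} by an asymptotic equivalent.

\subsection{Plan of the paper}
Section \ref{s:prelim} collects preliminary facts. In Section \ref{s:main} we study the characteristic function of $S_n$ and prove Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{s:iff} and \ref{s:explicit}, and Section \ref{s:examples} treats the examples. The appendices contain the proofs of Proposition \ref{p:eta} and Corollary \ref{c:kol}.

\section{Preliminaries}\label{s:prelim}

\subsection{The distances as norms}
Let $\B$ be the Banach algebra of Fourier transforms $F=\wh\sigma$ of finite complex measures, with norm $\|F\|_\B=|\sigma|(\R^d)$. Let $\A$ be the ideal of transforms of integrable functions. Set $\|F\|_\be=\sup|\int h\,d\sigma|$, the supremum being over complex-valued $h\in\mathcal H_\be$; for real $\sigma$, real $h$ suffice. We write $\|\cdot\|_*$ for $\|\cdot\|_\be$ or $\|\cdot\|_\B$, according to the distance considered. Both are unchanged when $F$ is multiplied by a character $e^{i\langle b,\la\rangle}$, and $\|\cdot\|_\B$ is unchanged by dilations.

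Let $\mu_n$ be the law of $\xi_n$, and put
\[
D_n=\wh\mu_n^{\,n}-e^{-\psi},\qquad\Delta_n=n(\wh\mu_n-e^{-\psi/n}),\qquad\Gamma_n(t)=e^{-t\psi}\Delta_n.
\]
Then $d_*(S_n,Z)=\|D_n\|_*$ and $\ell_n(t)=\|\Gamma_n(t)\|_*$.

\begin{lemma}\label{l:norms}
Let $F,G\in\B$.
\begin{itemize}
\item[(1)] $\|FG\|_*\le\|F\|_*\|G\|_\B$.
\item[(2)] If $g$ and $\nabla g$ are integrable, then $\|F\wh g\|_\B\le(2\|g\|_1+\|\nabla g\|_1)\|F\|_*$.
\item[(3)] If $F=0$ on $\{|\la|<T\}$, then $\|F\|_\be\le C(T^{-1}\wedge T^{-\be})\|F\|_\B$.
\item[(4)] If $|\la|\ge1$, then $|F(\la)|\le2|\la|\,\|F\|_\be$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The classes of test functions are translation invariant.

(2) If $|h|\le1$, the function $\int h(\cdot+y)g(y)dy$ has oscillation at most $2\|g\|_1$ and Lipschitz constant at most $\|\nabla g\|_1$.

(3) Take a Schwartz function $\varphi$ of integral $1$ whose transform is supported in the open unit ball. If $F=\wh\sigma$, then $\int h\,d\sigma=\iint(h(x)-h(x+y/T))\varphi(y)\,dy\,\sigma(dx)$.

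(4) Take $h(x)=e^{i\langle\la,x\rangle}/(2|\la|)$.
\end{proof}

\subsection{Properties of stable densities}
The function $\operatorname{Re}\psi$ is continuous, homogeneous of degree $\al$ and positive off the origin. Moreover, $e^{-t\psi(u^{1/\al}\la)}$ equals $e^{-tu\psi(\la)}$ times a character \cite[\S\S13--14]{Sato}. Hence $Z_t$ has a density $p_t$, and the sets
\[
K_u=\{\operatorname{Re}\psi\le u\}=u^{1/\al}K_1
\]
are compact neighbourhoods of $0$. Let $\A(K_u)$ be the Banach algebra of restrictions to $K_u$ of elements of $\A$, or equivalently of $\B$. We give it the norm
\[
|F|_u=\inf\{\|G\|_\B:\ G=F\text{ on }K_u\}.
\]
We use three standard facts of Gelfand theory \cite[Ch.~VIII]{Katz}.
\begin{itemize}
\item[(W1)] If $F\in\A$, then $\|F^k\|_\B^{1/k}\to\sup|F|$.
\item[(W2)] The maximal ideal space of $\A(K_u)$ is $K_u$. So an element without zeros is invertible, and $|F^k|_u^{1/k}\to\max_{K_u}|F|$.
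\item[(W3)] A multiplicative linear functional on $\B$ either vanishes on $\A$ or is the evaluation at a point.
\end{itemize}
If $F\in\A(K_u)$ for all $u$, then $u\mapsto|F|_u$ is non-decreasing. It is also continuous, because $|F|_u=|F(u^{1/\al}\cdot)|_1$ and dilations act continuously on $L^1$.

Fix $\theta\in(1,2)$. Fix smooth functions $\chi,\widetilde\chi$ with values in $[0,1]$ such that $\chi=1$ on $K_1$, $\chi=0$ off $K_\theta$, $\widetilde\chi=1$ on $K_{\theta^{-1/2}}$ and $\widetilde\chi=0$ off $K_1$. Put
\[
\chi_u=\chi(u^{-1/\al}\cdot),\qquad\zeta=\chi(\cdot/2)-\chi.
\]
Then $\zeta$ has compact support and vanishes on $K_1$. Lemma \ref{l:norms} gives, for $F\in\B$,
\begin{align}
\|FG\|_*&\le\|F\|_*\,|G|_u&&\text{if $F=0$ off $K_u$},\label{e:mult}\\
|F|_u&\le\|F\chi_u\|_\B\le Cu^{1/\al}\|F\|_*&&\text{if $u\ge1$},\label{e:low}\\
\|F\|_*&\le C\|F\|_\B&&\text{if $F=0$ on $K_1$}.\label{e:high}
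\end{align}

\begin{lemma}\label{l:stable}
Uniformly in $t\ge0$ and $u>0$,
\[
|e^{t\psi}|_u\le Ce^{\theta tu},\qquad\|e^{-t\psi}(1-\chi_u)\|_\B\le Ce^{-tu/\theta}.
\]
For $t>0$, all derivatives of $p_t$ are integrable.
\end{lemma}
\begin{proof}
By scaling we may take $u=1$. Since $\|e^{-s\psi}\|_\B=1$ for $s\ge0$, we may also take $t$ to be an integer. The first bound follows from (W2). For the second, let $F=e^{-\psi}(1-\widetilde\chi)\in\A$. Then $\sup|F|<e^{-1/\theta}$ and $e^{-t\psi}(1-\chi)=F^t(1-\chi)$, so (W1) applies.

Finally, let $\iota$ be a multi-index. The function $\la^\iota e^{-t\psi}(\chi_{2u}-\chi_u)=e^{-t\psi}(1-\chi_u)\cdot\la^\iota\chi_{2u}$ has $\B$-norm at most $Cu^{|\iota|/\al}e^{-tu/\theta}$. This is summable over $u=2^j$, $j\ge0$.
\end{proof}

\subsection{Laws attracted to $Z$}
If $X$ is attracted to $Z$, the following facts are classical.
\begin{itemize}
\item[(D1)] The sequence $(a_n)$ is regularly varying with index $1/\al$ \cite[Ch.~2]{IL}.
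\item[(D2)] We have $n(\wh\mu_n-1)\to-\psi$ pointwise. The sequences $n\E(1\wedge|\xi_n|^2)$ and $n\E[\xi_n\mathbf 1_{\{|\xi_n|\le1\}}]$ are bounded, and $\sup_nn\PP(|\xi_n|>M)\to0$ as $M\to\infty$. The same holds with $Z_{1/n}$ in place of $\xi_n$ \cite[Ch.~15]{Kall}.
\item[(D3)] $\sup_n\E|S_n|^{\al/2}<\infty$ \cite{AG}.
\end{itemize}

\begin{lemma}\label{l:small}
If $g$ and all its derivatives are integrable, then $\|\Delta_n\wh g\|_\B\to0$.
\end{lemma}
\begin{proof}
The function $\Delta_n\wh g$ is the transform of $g_n(x)=n\E[g(x-\xi_n)-g(x-Z_{1/n})]$. By (D2), $\Delta_n\to0$ pointwise and $|\Delta_n|\le C(1+|\la|^2)$. As $\wh g$ decays rapidly, $g_n\to0$ uniformly.

Now expand $g(x-y)-g(x)$ to second order when $|y|\le1$. By (D2), for $M\ge2$,
\begin{align*}
\int_{|x|>M}|g_n|\le{}& C\int_{|x|>M/2}(|g|+|\nabla g|+|\nabla^2g|)\\
&+2n\|g\|_1\big[\PP(|\xi_n|>M/2)+\PP(|Z_{1/n}|>M/2)\big].
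\end{align*}
This tends to $0$ as $M\to\infty$, uniformly in $n$. Hence $\|g_n\|_1\to0$.
\end{proof}

\section{Study of the characteristic function and Proof of Theorem \ref{thm1}}\label{s:main}

In this section $X$ is attracted to $Z$. We fix $\eta\in(0,1)$ and choose $\theta=(1+\eta/2)^{1/4}$.

\subsection{The main estimates}
For $\tau>0$, define the high-frequency part of the law of $S_n$ and its dyadic blocks by
\[
V_n(\tau)=\wh\mu_n^{\,n}\,\Big(1-\chi\Big(\frac{\cdot}{\tau a_n}\Big)\Big),\qquad
W_n(\tau)=V_n(\tau)-V_n(2\tau)=\wh\mu_n^{\,n}\,\zeta\Big(\frac{\cdot}{\tau a_n}\Big).
\]
Theorem \ref{thm1} rests on two propositions, which are proved in Sections \ref{s:lin} and \ref{s:arith}.

\begin{proposition}\label{p:lin}
There is $\tau_0>0$ such that, for all large $n$,
\[
\|D_n\|_*\ge(1-\eta)\ell_n(1+\eta)\qquad\text{and}\qquad\|D_n-V\|_*\le(1+\eta)\ell_n(1-\eta),
\]
where either $V=0$, or $V=V_n(\tau)$ for some $\tau>\tau_0$ depending on $n$.
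\end{proposition}

\begin{proposition}\label{p:arith}
Fix $\tau_1>0$. For large $n$, we have $\|V_n(\tau_1)\|_\be\le C\omega_n(t_0)+Ce^{-cn}$. If $\mu$ is spread out, then $\|V_n(\tau_1)\|_\B\le Ce^{-cn}$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm1}}
Let $\tau_1=\theta^{-1/\al}\tau_0$. For $\tau>\tau_0$ we have $V_n(\tau)=V_n(\tau_1)\,(1-\chi(\cdot/\tau a_n))$. Hence $\|V\|_*\le C\|V_n(\tau_1)\|_*$, and the two propositions give all the bounds involving $\ell_n$.

For $|\la|\ge1$ we have $|D_n(a_n\la)|\ge|\wh\mu(\la)|^n-e^{-ca_n^\al}$. The lower bound involving $\omega_n(1)$ therefore follows from Lemma \ref{l:norms}(4). If $\mu$ is not spread out, the law of $S_n$ is singular, so $\dtv(S_n,Z)=2$. \qed

\subsection{Proof of Proposition \ref{p:lin}}\label{s:lin}
Put $m(\tau)=\min\{m\ge1:a_m\ge1/\tau\}$. By (D1) and \cite[Th.~1.5.12]{BGT}, the function $m$ is regularly varying at $0$ with index $-\al$, and $\tau a_{m(\tau)}\to1$ as $\tau\to0$. Let $\phi_\tau$ be the characteristic function of $\tau a_{m(\tau)}S_{m(\tau)}$. It equals $\wh\mu(\tau\cdot)^{m(\tau)}$ times a character, and $\phi_\tau\to e^{-\psi}$ locally uniformly.

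Convolution with a fixed integrable function turns weak convergence into $L^1$ convergence. Therefore
\begin{equation}\label{e:weak}
\|(\phi_\tau-e^{-\psi})G\|_\B\to0\quad\text{as }\tau\to0,\qquad G\in\A.
\end{equation}
Fix $\la_1$ with $\operatorname{Re}\psi(\la_1)=1$.

\begin{lemma}\label{l:blocks}
There is $\tau_0>0$ such that, for all $\tau\le\tau_0$ and all $n$,
\[
m(\tau)\ge2^{\al/2}m(2\tau),\qquad|\wh\mu(\tau\la_1)|^{m(\tau)}\ge e^{-\theta},\qquad\|W_n(\tau)\|_\B\le Ce^{-n/(\theta m(\tau))}.
\]
\end{lemma}
\begin{proof}
The first two inequalities follow from the limits above. For the third, take $\widetilde\zeta\in C_c^\infty$ with values in $[0,1]$, equal to $1$ on the support of $\zeta$ and to $0$ on $K_{\theta^{-1/2}}$. By (W1) there is $k$ such that $\|(e^{-\psi}\widetilde\zeta)^k\|_\B<e^{-k/\theta}$. By \eqref{e:weak}, $\|(\phi_\tau\widetilde\zeta)^k\|_\B\le e^{-k/\theta}$ for small $\tau$. With $j=\lfloor n/(km(\tau))\rfloor$, we get
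\[
\|W_n(\tau)\|_\B=\|\wh\mu(\tau\cdot)^n\zeta\|_\B\le\|(\phi_\tau\widetilde\zeta)^{kj}\zeta\|_\B\le\|\zeta\|_\B\,e^{-kj/\theta}.
\]
Since $kj\ge n/m(\tau)-k$, the claim follows.
\end{proof}

Now put $\kappa=\eta/4$ and
\[
E_n=e^{\psi/n}\Delta_n,\qquad u_n=\sup\{u>0:\ |E_n|_u<\kappa\}.
\]
By Lemmas \ref{l:stable} and \ref{l:small}, $|E_n|_u\to0$ for each fixed $u$. Hence $u_n\to\infty$. Since $\wh\mu_n=e^{-\psi/n}(1+E_n/n)$, the binomial formula gives
\begin{equation}\label{e:factor}
D_n=e^{-\psi}E_nG_n=\Gamma_n(1-\tfrac1n)\,G_n,\qquad G_n=\sum_{k=1}^n\binom nk\frac{E_n^{k-1}}{n^k}.
\end{equation}
Take $n\ge2/\eta$, and assume for the moment that $u_n<\infty$. Write $u=u_n$ and $v=u/\theta$. By continuity, $|E_n|_u=\kappa$. Thus $|G_n-1|_u\le\sum_{k\ge2}\kappa^{k-1}/k!\le\kappa$, and so
\[
|G_n|_u\le1+\kappa,\qquad|G_n^{-1}|_u\le(1-\kappa)^{-1}.
\]

\emph{Step 1: low frequencies.} The function $\chi_v$ vanishes off $K_u$. By \eqref{e:factor},
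\[
D_n\chi_v=\Gamma_n(1-\eta)\cdot e^{-(\eta-\frac1n)\psi}\chi_v\cdot G_n,\qquad
\Gamma_n(1+\eta)\chi_v=D_n\cdot e^{-(\eta+\frac1n)\psi}\chi_v\cdot G_n^{-1}.
\]
By Lemma \ref{l:stable}, the two middle factors have $\B$-norm at most $1+Ce^{-\eta v/(2\theta)}=1+o(1)$. So \eqref{e:mult} gives
\begin{equation}\label{e:step1}
\|D_n\chi_v\|_*\le(1+\kappa+o(1))\,\ell_n(1-\eta),\qquad
\|\Gamma_n(1+\eta)\chi_v\|_*\le\frac{1+o(1)}{1-\kappa}\,\|D_n\|_*.
\end{equation}

\emph{Step 2: consequences of $|E_n|_u=\kappa$.} On $K_u$ we have
\[
E_n=e^\psi G_n^{-1}D_n=e^{(1-\eta+\frac1n)\psi}\,\Gamma_n(1-\eta).
\]
Take the norm $|\cdot|_u$, and apply Lemma \ref{l:stable} and \eqref{e:low}. This yields
\begin{equation}\label{e:step2}
\|D_n\|_*\ge cu^{-1/\al}e^{-\theta u},\qquad\ell_n(1-\eta)\ge cu^{-1/\al}e^{-\theta(1-\eta/2)u}.
\end{equation}

\emph{Step 3: the lower bound.} By Lemma \ref{l:small} with $g=p_{\eta/2}$, the norm $\|\Gamma_n(\eta/2)\|_\B$ is bounded. Hence \eqref{e:high} and Lemma \ref{l:stable} give
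\[
\|\Gamma_n(1+\eta)(1-\chi_v)\|_*\le C\|e^{-(1+\eta/2)\psi}(1-\chi_v)\|_\B\le Ce^{-\theta^2u}.
\]
By \eqref{e:step2}, this is $o(\|D_n\|_*)$. Together with \eqref{e:step1}, it proves the first assertion.

\emph{Step 4: the upper bound.} Put $\tau=v^{1/\al}/a_n$. Then
\[
D_n(1-\chi_v)=V_n(\tau)-e^{-\psi}(1-\chi_v),
\]
and the last term has $\B$-norm at most $Ce^{-u/\theta^2}$. Let $J\ge0$ be the least integer with $2^J\tau>\tau_0$, and take $V=V_n(2^J\tau)$.

If $J=0$, then $V=V_n(\tau)$. Suppose that $J\ge1$, so that $\tau\le\tau_0$. The point $v^{1/\al}\la_1$ lies in $K_u$, where $|E_n|\le\kappa$. By Lemma \ref{l:blocks},
\[
e^{-\theta n/m(\tau)}\le|\wh\mu(\tau\la_1)|^n=|\wh\mu_n(v^{1/\al}\la_1)|^n\le e^{1-v}.
\]
Thus $x:=n/(\theta m(\tau))\ge u/\theta^3-1$. Using the same lemma again,
\[
\|V_n(\tau)-V\|_\B\le\sum_{j<J}\|W_n(2^j\tau)\|_\B\le C\sum_{j\ge0}e^{-2^{j\al/2}x}\le Ce^{-u/\theta^3}.
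\]
In both cases, \eqref{e:high} gives $\|D_n(1-\chi_v)-V\|_*\le Ce^{-u/\theta^3}$. We have $\theta^4(1-\eta/2)<1$, so by \eqref{e:step2} this is $o(\ell_n(1-\eta))$. Together with \eqref{e:step1}, it proves the second assertion.

\emph{Step 5: the case $u_n=\infty$.} Here Step 1 applies to every large $v$. Moreover $|E_n|\le\kappa$ everywhere, so $\wh\mu_n$ is integrable. Hence $D_n$ and $\Gamma_n(1+\eta)$ belong to $\A$. For $F\in\A$ we have $\|F(1-\chi_v)\|_\B\to0$ as $v\to\infty$. Letting $v\to\infty$ in \eqref{e:step1} and using \eqref{e:high}, we obtain both assertions with $V=0$. \qed

\subsection{Proof of Proposition \ref{p:arith}}\label{s:arith}
We use the separation of the level sets of a characteristic function, a device familiar from Littlewood--Offord theory; see \cite{FS,RV}. Let
\[
q(\la)=1-|\wh\mu(\la)|^2=\tfrac12\E\big|1-e^{i\langle\la,X_1-X_2\rangle}\big|^2.
\]
The function $\sqrt q$ is even and subadditive. We have $|\wh\mu|^2\le e^{-q}$ everywhere, and $|\wh\mu|\ge e^{-q}$ where $q\le\frac12$.

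Since $|\phi_\tau|\to|e^{-\psi}|$ uniformly on the unit sphere, $q(\la)\ge c/m(|\la|)$ for small $\la\ne0$. Also $m(1/a_n)\le n$. By Potter's bounds \cite[Th.~1.5.6]{BGT}, there is $\tau_2\in(0,1]$ such that
\begin{equation}\label{e:origin}
nq(\la)\ge c\,(a_n|\la|)^{\al/2}\qquad\text{for }1/a_n\le|\la|\le\tau_2.
\end{equation}
We take $\tau_2$ so small that the ball $\{|\la|\le\tau_2\}$ lies in $\tau_1K_1$ and $q\le\frac12$ on this ball. Put
\[
N=\frac{4(d+\al)}\al=\frac1{8t_0},\qquad w=\sup_{|\la|\ge\tau_2}\frac{|\wh\mu(\la)|^{t_0n}}{|\la|}.
\]
Then $N\ge d$ and $w\ge e^{-t_0n/2}$. For $T\ge\tau_1$, let $I=\int|W_n(T)|^2d\la$.

\emph{Step 1: $I\le C(Tw)^N$, uniformly in $T\ge\tau_1$.} Let $s$ be an integer with $1\le s\le n/8$, and let $\Omega_s$ be the set of points of the support of $\zeta(\cdot/T)$ at which $nq\le s$. Suppose that $nq(\la)\le4s$. If $|\la|\le\tau_2$, we apply \eqref{e:origin}; otherwise we apply the definition of $w$ and the bound $|\wh\mu(\la)|\ge e^{-4s/n}$. We find that
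\[
\text{either}\quad|\la|\le Cs^{2/\al}/a_n\qquad\text{or}\quad|\la|\ge r_s:=e^{-4t_0s}/w.
\]
Points of $\Omega_s$ satisfy $|\la|\ge\tau_2$, so $r_s\le CT$ if $\Omega_s$ is not empty. In that case, cover $\Omega_s$ by at most $C(T/r_s)^d$ balls of diameter less than $r_s$.

By subadditivity, the difference of two points of $\Omega_s$ satisfies $nq\le4s$. So two points of $\Omega_s$ in the same ball are within $Cs^{2/\al}/a_n$ of each other. The Lebesgue measure of $\Omega_s$ therefore satisfies
\[
a_n^d|\Omega_s|\le Cs^{2d/\al}(T/r_s)^d\le Cs^{2d/\al}(T/r_s)^N=Cs^{2d/\al}e^{s/2}(Tw)^N.
\]
It follows that
\[
I\le Ca_n^d\sum_{1\le s\le n/8}e^{-s}|\Omega_s|+C(a_nT)^de^{-n/8}\le C(Tw)^N.
\]
For the last term we used $(Tw)^N\ge cT^de^{-n/16}$ and (D1).

\emph{Step 2: from $L^2$ to $L^1$.} Write $W_n(T)=\wh g$. The function $g$ is the convolution of the law of $S_n$ with a fixed Schwartz kernel, rescaled to width $1/(Ta_n)\le C$. By (D3), $\int(1+|x|^{\al/2})|g|\le C$. The Cauchy--Schwarz inequality and Plancherel's theorem give
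\[
\|g\|_1\le CM^{d/2}I^{1/2}+CM^{-\al/2}\qquad\text{for all }M>0.
\]
Optimizing in $M$, we get $\|g\|_1\le CI^{2/N}$. Hence $\|W_n(T)\|_\B\le C\min\{1,(Tw)^2\}$.

\emph{Step 3: summation.} By Lemma \ref{l:norms}(3), $\|V_n(T)\|_\be\to0$ as $T\to\infty$, and
\[
\|V_n(\tau_1)\|_\be\le\sum_{T=2^j\tau_1,\ j\ge0}\frac C{Ta_n}\min\{1,(Tw)^2\}\le\frac{Cw}{a_n}.
\]
If $|\wh\mu|<1$ off the origin, then $w\le a_n\omega_n(t_0)+Ce^{-cn}$. Otherwise $|\wh\mu|=1$ at all integer multiples of some non-zero point, so $a_n\omega_n(t_0)\ge c$, while $w\le1/\tau_2$. This proves the first assertion.

\emph{Step 4: spread out laws.} For some $k$ we can write $\wh\mu^k=F_1+F_2$, with $F_1\in\A$ and $\|F_2\|_\B<1$. Then $\limsup_{|\la|\to\infty}|\wh\mu(\la)|<1$, and consequently $|\wh\mu|<1$ off the origin. So $F=\wh\mu\,(1-\widetilde\chi(\cdot/\tau_1))$ satisfies $\sup|F|<1$.

A multiplicative functional which vanishes on $\A$ takes the same value at $F^k$ and at $F_2$. By (W3), the spectral radius of $F$ in $\B$ is therefore less than $1$. Hence
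\[
\|V_n(\tau_1)\|_\B=\|F^n(1-\chi(\cdot/\tau_1))\|_\B\le Ce^{-cn}.\eqno\qed
\]

\section{Proof of Theorem \ref{thm2}}\label{s:iff}

\subsection{Alternate forms of condition (S)}
Let $g$ be the density of $U$. Put $M=2\theta^{1/\al}$, $\Sigma=\wh\mu-e^{-\psi}$, and
\[
\Phi(L)=\|\Sigma\,\wh g(L\cdot)\|_\B=\dtv(X+LU,Z+LU),\qquad\Psi(L)=\|\Sigma\,\chi(L\cdot)\|_\B.
\]
The function $\Psi$ is bounded. Comparing supports, we find
\begin{equation}\label{e:mono}
\Psi(L')\le C\Psi(L)\quad\text{for }L'\ge ML,\qquad\|\Sigma\,\zeta(L\cdot)\|_\B\le C\Psi(L/M).
\end{equation}
Since $\wh g$ has no zero near the origin, (W2) and \eqref{e:mult} give $\Psi(M_0L)\le C\Phi(L)$ for some constant $M_0$.

In the other direction, write $\zeta=\sum_{|\iota|=k}\la^\iota\zeta_\iota$ with $\zeta_\iota\in C_c^\infty$. As $\la^\iota\wh g\in\B$, we get $\|\wh g\,\zeta(2^{-j}\cdot)\|_\B\le C2^{-jk}$. The decomposition $1=\chi+\sum_{j\ge0}\zeta(2^{-j}\cdot)$ then yields
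\begin{equation}\label{e:PhiPsi}
\Phi(L)\le C\sum_{j\ge0}2^{-jk}\,\Psi(2^{-j}L/M).
\end{equation}
Since $k>s$, condition (S) is equivalent to $\Psi(L)=O(L^{-s})$. In particular, it does not depend on the choice of $U$.

\subsection{The leading term}
By the choice of $b_n$, the function $\Delta_n$ equals $n\Sigma(\cdot/a_n)$ times a character. By \eqref{e:low}, Lemma \ref{l:stable} and \eqref{e:mult}, for either distance and fixed $t>0$,
\begin{equation}\label{e:lPsi}
\ell_n(t)\ge c\,|\Gamma_n(t)|_1\ge c\,|\Delta_n|_1\ge c\,n\Psi(Ma_n).
\end{equation}
Suppose that $d_*(S_n,Z)=O(n^{-r})$. Then $X$ is attracted to $Z$, and Theorem \ref{thm1} gives $\ell_n(\frac32)=O(n^{-r})$. Condition (S) follows from \eqref{e:lPsi} and \eqref{e:mono}.

Conversely, assume (S). Then $\Sigma(\la)=O(|\la|^s)$ at the origin. Hence $|D_n|\le|\Delta_n|\to0$ pointwise, and $X$ is attracted to $Z$. Taking $g=p_t$ in \eqref{e:PhiPsi} gives $\|\Gamma_n(t)\|_\B=O(na_n^{-s})=O(n^{-r})$. For the other norm, write
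\[
1=(1-\chi)+\sum_{j=1}^J\zeta(2^j\cdot)+\chi(2^J\cdot).
\]
As $J\to\infty$, we have $\|\Gamma_n(t)\chi(2^J\cdot)\|_\B\le n\Psi(2^Ja_n)\to0$. So the last term does not contribute against a bounded test function. Since $\be<s$, Lemma \ref{l:norms}(3) and \eqref{e:mono} give
\[
\|\Gamma_n(t)\|_\be\le C\|\Gamma_n(t)\|_\B+Cn\sum_{j\ge1}2^{j\be}\,\Psi(2^ja_n/M)=O(n^{-r}).
\]
Part ii) now follows from Theorem \ref{thm1}.

For iii), the terms with $j>J$ in \eqref{e:PhiPsi} sum to at most $C2^{-J(k-s)}L^{-s}$. Fix $J$ large. Then $\max_{j\le J}\Psi(2^{-j}L/M)\ge cL^{-s}$, and \eqref{e:mono} gives $\Psi(L)\ge cL^{-s}$ for large $L$. We conclude by \eqref{e:lPsi} and Theorem \ref{thm1}.

\subsection{The arithmetic term}
To finish the proof of i), it suffices to show that, for each fixed $t>0$, condition (C) is equivalent to $\omega_n(t)=O(n^{-r})$. Both hold if $r\le1/\al$. So let $r'=r-1/\al>0$.

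If (C) holds, then $|\wh\mu|<1$ off the origin, and $1-|\wh\mu(\la)|\ge c|\la|^{-1/r'}$ for all $|\la|\ge1$. Hence $|\wh\mu(\la)|^{tn}/|\la|\le Cn^{-r'}$ for $|\la|\ge1$.

Conversely, suppose that $|\wh\mu(\la)|^{tn}\le C|\la|n^{-r'}$ for $|\la|\ge1$ and all $n$. Taking $n=\lceil(2C|\la|)^{1/r'}\rceil$ gives $|\wh\mu(\la)|^{tn}\le\frac12$. So $1-|\wh\mu(\la)|\ge c|\la|^{-1/r'}$, which is (C). \qed

\section{Proof of Theorem \ref{thm3}}\label{s:explicit}

\subsection{Comparison of generators}
Fix $t>0$. For real $h\in\mathcal H_\be$, put $f(x)=\E h(x+Z_t)$. Then
\[
\ell_n(t)=\sup_h\,n\big|\E f(\xi_n)-\E f(Z_{1/n})\big|.
\]
We have $f\in\mathcal H_\be$. By Lemma \ref{l:stable}, each derivative of $f$ of positive order is bounded uniformly in $h$. Since $\be<\al$, the same is true of $\cL^kf$, $k\ge1$, and of its derivatives. Dynkin's formula gives
\begin{equation}\label{e:dynkin}
n\E[f(Z_{1/n})-f(0)]=\cL f(0)+\frac1{2n}\cL^2f(0)+O(n^{-2}).
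\end{equation}
Let $\nu_n$ be $n$ times the law of $X/a_n$, and let $\cL_n$ be the operator \eqref{e:gen} with $\nu_n$ in place of $\nu$.

\begin{lemma}\label{l:gen}
Uniformly in $x$ and $h$,
\[
|\cL_nf(x)-\cL f(x)|\le C\Big[\int_{-1}^1|yH_n(y)|\,dy+\mathcal R_n+\min(\mathcal T_n,\mathcal T_n')\Big].
\]
\end{lemma}
\begin{proof}
By translation we may take $x=0$. For $y>0$ we have $H_n(y)=(\nu_n-\nu)((y,\infty))$ and $H_n(-y)=(\nu_n-\nu)((-\infty,-y))$. Integration by parts gives
\[
\cL_nf(0)-\cL f(0)=\int_{-1}^1(f'(y)-f'(0))\operatorname{sgn}(y)H_n(y)\,dy+f'(0)B_n+\int_{|y|>1}f'(y)\operatorname{sgn}(y)H_n(y)\,dy,
\]
where the last integral is improper. If $\al<1$, then $|B_n|=\mathcal R_n$. If $\al=1$, then $B_n=H_n(1)-H_n(-1)$, which is at most $C\min(\mathcal T_n,\mathcal T_n')$ in modulus. The first integral is at most $C\int_{-1}^1|yH_n|$ in modulus.

By symmetry, it remains to consider $\int_1^\infty f'H_n$. This equals $-\int_{(1,\infty)}(f(y)-f(1))\,dH_n(y)$, so it is bounded by $\mathcal T_n'$.

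To bound it by $C\mathcal T_n$, let $Q=2^j$ and $w=x_{n,j}$, and note that $w\le CQ$. On $[Q,2Q]$ we have $|H_n|\le wQ^{-1-\al}$. On this interval $H_n$ is also a difference of two monotone functions bounded by $CQ^{-\al}$, so its variation is at most $CQ^{-\al}$.

If $w\le1$, then $|\int_Q^{2Q}f'H_n|\le wQ^{-\al}$. If $w>1$, cut $[Q,2Q]$ into $\lceil Q/w\rceil$ intervals of equal length. On each of them, $f$ oscillates by at most $w^\be$. Integrating by parts on each interval gives
\[
\Big|\int_Q^{2Q}f'H_n\Big|\le w^\be\big(\lceil Q/w\rceil\,wQ^{-1-\al}+CQ^{-\al}\big)\le Cw^\be Q^{-\al}.
\]
It remains to sum over $j\ge0$.
\end{proof}

\subsection{Conclusion}
If $\al<1$, then $n\E[f(\xi_n)-f(0)]=\cL_nf(0)$. If $\al=1$, put $z_n=b_n/n$, which is $O(n^{-1}\log n)$. Then
\begin{align}
n\E[f(\xi_n)-f(0)]&=\cL_nf(-z_n)+n\big[f(-z_n)+z_nf'(-z_n)-f(0)\big]\notag\\
&=\cL_nf(-z_n)-\frac{b_n^2}{2n}f''(0)+O(n|z_n|^3).\label{e:shift}
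\end{align}
Moreover, $|\cL f(-z_n)-\cL f(0)|\le C|z_n|\le C(1+b_n^2)/n$.

By \eqref{e:dynkin} and Lemma \ref{l:gen}, $\ell_n(\frac12)$ is therefore bounded by the right side of \eqref{e:explicit}. Since $\omega_n(t_0)\le1/a_n\le1/n$, Theorem \ref{thm1} gives \eqref{e:explicit} for large $n$. The remaining values of $n$ are covered by enlarging $C$. \qed

\section{Three Examples}\label{s:examples}

In this section $d=1$ and $\be<\al\le1$. All the laws have densities, so the remainder terms in Theorem \ref{thm1} are exponentially small. The expansions of Section \ref{s:explicit} also hold uniformly over $|h|\le1$, because $f$ and its derivatives are then bounded. The limits $\ell(t)$ found below are continuous in $t$, because $\partial_tf=\cL f$. We may thus apply Remark \ref{r:exact} to both distances.

\medskip
\noindent\emph{\underline{Example 1}: Pareto laws.} Let $\PP(\pm X>x)=\frac{1\pm\delta}2x^{-\al}$ for $x\ge1$, with the norming of Theorem \ref{thm3}. Then $\nu_n$ is the restriction of $\nu$ to $\{|y|\ge1/a_n\}$. If $\delta=0$, it follows that
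\[
n\E[f(\xi_n)-f(0)]=\cL f(0)-\frac{\al}{2(2-\al)}\,n^{1-2/\al}f''(0)+O(n^{1-3/\al}).
\]
We compare this with \eqref{e:dynkin}. When $\al=1$, we have $\psi(\la)=\frac\pi2|\la|$ and $\cL^2f=-\frac{\pi^2}4f''$. Hence, for $\delta=0$,
\[
\lim_{n\to\infty}n\,d_*(S_n,Z)=
\begin{cases}
\frac12\|\psi^2e^{-\psi}\|_*,&\al<1,\\[2pt]
\frac{\pi^2-4}8\|\la^2e^{-\psi}\|_*,&\al=1.
\end{cases}
\]
For $\al=1$ we have $\|\la^2e^{-\psi}\|_\B=\|p_1''\|_1=4\max|p_1'|=6\sqrt3/\pi^3$. Thus
\[
\dtv(S_n,Z)\sim\frac{3\sqrt3\,(\pi^2-4)}{4\pi^3}\cdot\frac1n.
\]
The same equivalent holds for $\dtv(1/S_n,1/Z)$. This concerns a question of Diaconis, for which \cite{CNXYZ} obtained $O(n^{-1/2}\log n)$ in the Kolmogorov distance.

Now let $\al=1$ and $0<|\delta|\le1$. Then $b_n=\delta\log n$. By \eqref{e:dynkin} and Lemma \ref{l:gen}, the term containing $f''(0)$ in \eqref{e:shift} dominates, and
\[
d_*(S_n,Z)\sim\frac{\delta^2}2\,\|\la^2e^{-\psi}\|_*\,\frac{(\log n)^2}n.
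\]

\medskip
\noindent\emph{\underline{Example 2}: Oscillating tails.} Let $\al<1$ and $0<\rho<\min(1-\al,\frac12)$. Let $X$ have density
\[
\frac\al2\,|x|^{-1-\al}\big(1+\cos(|x|^\rho)\big)\mathbf 1_{\{|x|\ge x_0\}},
\]
where $x_0$ is chosen to make the total mass $1$. Integration by parts shows that \eqref{e:tails} holds with $c_\pm=\frac12$ and $\epsilon(x)=O(|x|^{-\rho})$.

Put $r=\rho/(1-\rho)<1$, so that $s=\al/(1-\rho)<1$. Splitting the sum defining $\mathcal T_n$ at $2^j=a_n^r$ gives $\mathcal T_n=O(n^{-r})$. The other terms in \eqref{e:explicit} are smaller. By Theorems \ref{thm3} and \ref{thm2}, \eqref{e:intervals} holds, and $d_*(S_n,Z)=O(n^{-r})$.

For the reverse bound, let $Q=(4L)^{1/(1-\rho)}$ and $x\in[Q,2Q]$. On $[x,x+L]$, the function $y^\rho$ varies by at most $\frac14$. Also $p_1(y)\sim\frac\al2y^{-1-\al}$ as $y\to\infty$. So the integrand in \eqref{e:intervals} is at least
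\[
\frac\al2\,L\,x^{-1-\al}\Big(|\cos(x^\rho)|-\frac14-o(1)\Big).
\]
The mean value of $|\cos|$ is $2/\pi>\frac14$. Hence the integral over $[Q,2Q]$ is at least $cLQ^{-\al}\ge cL^{1-s}$. By Theorem \ref{thm2} iii), for large $n$,
\[
cn^{-\rho/(1-\rho)}\le d_*(S_n,Z)\le Cn^{-\rho/(1-\rho)}.
\]

\medskip
\noindent\emph{\underline{Example 3}: Regularly varying tails.} Let $X$ have density $c_0|x|^{-1-\al}\log|x|$ on $\{|x|\ge e\}$. Take $b_n=0$, and define $a_n\to\infty$ by $a_n^\al=n\log a_n$. With $\nu(dy)=c_0|y|^{-1-\al}dy$, we have
\[
n\mu_n(dy)=\Big(1+\frac{\log|y|}{\log a_n}\Big)\mathbf 1_{\{|y|\ge e/a_n\}}\,\nu(dy).
\]
So $X$ is attracted to the symmetric stable law with L\'evy measure $\nu$. By \eqref{e:dynkin},
\[
n\E[f(\xi_n)-f(Z_{1/n})]=\frac1{\log a_n}\int\Big(\frac{f(y)+f(-y)}2-f(0)\Big)\log|y|\;\nu(dy)+O(n^{-1}).
\]
Let $\psi_1(\la)=\int(1-\cos\la y)\log|y|\,\nu(dy)$, which is not identically zero. Since $\log a_n\sim\al^{-1}\log n$,
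\[
d_*(S_n,Z)\sim\frac{\al\,\|\psi_1e^{-\psi}\|_*}{\log n}.
\]

\appendix
\section{Proof of Proposition \ref{p:eta}}
Take an even function $\varphi\in C_c^\infty(-1,1)$ with $\varphi\ge0$ and $\varphi(0)=1$. Put
\[
h_j=2^j,\qquad\Lambda_j=2h_j^{1/(1-\al)},\qquad w_j=\Lambda_j^{-1}e^{-\Lambda_j^\al},\qquad g_j(\la)=j\,\varphi\Big(\frac{|\la|-\Lambda_j}{h_j}\Big).
\]
For integers $n_j\ge\max(h_j,1/w_j)$, to be chosen below, define
\[
\wh\mu(\la)=e^{-|\la|^\al}+\sum_{j\ge j_0}n_j^{-1}g_j(n_j^{1/\al}\la).
\]
The $j$-th term is the transform of a real even Schwartz function $k_j$ of integral $0$. Since $p_1(x)\ge c(1+|x|)^{-1-\al}$,
\[
|k_j(x)|\le Cjh_j^{-\al}\big(n_j^{1/\al}/h_j+|x|\big)^{-1-\al}\le Cjh_j^{-\al}p_1(x).
\]
Choose $j_0$ large, independently of $(n_j)$. Then $p_1+\sum_jk_j$ is a probability density. By dominated convergence it is asymptotic to $p_1$ at infinity. So $X$ is attracted to $Z$ with $a_n=n^{1/\al}$ and $b_n=0$.

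For $n=n_j$ we have
\[
\Gamma_n(1)=\sum_ie^{-\psi}\varrho_i\,g_i(\varrho_i^{-1/\al}\cdot),\qquad\varrho_i=n_j/n_i.
\]
Consider first the term $i=j$. Since $h_j(\Lambda_j/2)^{\al-1}=1$, the functions $y\mapsto\varphi(y)\exp(\Lambda_j^\al-(\Lambda_j+h_jy)^\al)$ are bounded in $C^1$. They are supported in $[-1,1]$, so they are bounded in $\B$. By Lemma \ref{l:norms}(3), $\|e^{-\psi}g_j\|_\be\le Cjw_j$.

Next, fix $i$. The norm $\|e^{-\psi}\varrho\,g_i(\varrho^{-1/\al}\cdot)\|_\be$ is $O(\varrho^{1-\be/\al})$ as $\varrho\to0$, by Lemma \ref{l:norms}(3). It is exponentially small as $\varrho\to\infty$, by Lemma \ref{l:stable}. We can therefore choose the $n_j$ inductively so that, whenever $i\ne j$, the $i$-th term of $\Gamma_{n_j}(1)$ has norm at most $2^{-i}w_j$. Then
\[
\ell_{n_j}(1)+n_j^{-1}\le Cjw_j.
\]
On the other hand, all the $g_i$ are non-negative. For $n=n_j$ this gives $\wh\mu_n(\Lambda_j)\ge e^{-\Lambda_j^\al/n}(1+j/n)$. As $n\ge j$, we have $(1+j/n)^n\ge2^j$. Lemma \ref{l:norms}(4) now gives
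\[
\dwb(S_{n_j},Z)\ge\tfrac12(2^j-1)w_j,
\]
and the result follows. \qed

\section{Proof of Corollary \ref{c:kol}}
By Lemma \ref{l:norms}(2) with $g=p_{1/4}$, we have $\|\Gamma_n(\frac34)\|_\B\le C\|\Gamma_n(\frac12)\|_\be$. Apply Proposition \ref{p:lin} to $\dtv$ with $\eta=\frac14$. For large $n$ it gives
\[
\|D_n-V\|_\B\le C\|\Gamma_n(\tfrac12)\|_\be,
\]
where $V$ vanishes on $[-T,T]$ with $T=ca_n$.

Let $k_T$ be the probability density with transform $(1-|\la|/T)_+$. The smoothing inequality \cite[XVI.3, Lemma 1]{Feller} bounds $\dko(S_n,Z)$ by twice the Kolmogorov distance between the two laws convolved with $k_T$, plus $24\sup p_1/(\pi T)$. Hence
\[
\dko(S_n,Z)\le2\|(D_n-V)\wh k_T\|_\B+\frac CT\le C\|\Gamma_n(\tfrac12)\|_\be+\frac C{a_n}.
\]
If $\mu$ is spread out, Theorem \ref{thm1} ii) gives $\dtv(S_n,Z)\le C\|\Gamma_n(\frac12)\|_\be+Ce^{-cn}$ in the same way. Under \eqref{e:tails}, Section \ref{s:explicit} bounds $\|\Gamma_n(\frac12)\|_\be$ by the right side of \eqref{e:explicit}. Small values of $n$ are covered by enlarging $C$. \qed

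\end{document}
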